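\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Gain-Dependent Radius and Number of Photon Filaments at High Fresnel Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formation of photon filaments from weak noise is considered for a resonant medium with a single longitudinal mode and a high Fresnel number $F$. The nonlinear evolution equations are solved asymptotically, with an error bound, and with no filament ansatz or principle of pattern selection. The solution is proved to be a known function of one Gaussian random field. This yields the whole distribution of filament radii. The most probable radius is not a universal fraction of $\sqrt{\lambda L}$. It scales as $G^{1/4}\sqrt{\lambda L}$, and the number of filaments as $F/\sqrt G$, where $G$ is the gain exponent accumulated before saturation.
\end{abstract}

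\maketitle

Active optical media of wide aperture seldom radiate uniformly over their cross-section. For a cylinder of radius $R$ and length $L$, emitting at the wavelength $\lambda$, the transverse structure is controlled by the Fresnel number $F\equiv\pi R^2/\lambda L$, which is often compared with the Reynolds number of a fluid [1].

Up to $F\approx5$ one observes regular arrays of spots, which are the modes of the cavity. Above $F\approx15$ the light comes in parallel filaments. Their positions are random, they flash at irregular times, and their number grows linearly with $F$. This {\it turbulent photon filamentation} is known in vapor, CO$_2$, and dye lasers and in photorefractive crystals. The experiments are surveyed in Refs. [1,2].

The theory of Yukalov [3] treats the phenomenon in three steps. The solution is postulated to be a bunch of noninteracting filaments, each filament is averaged over an enveloping cylinder, and the radii are weighted by a principle of minimal contraction. The resulting radius and number of filaments are $r_f=0.26\sqrt{\lambda L}$ and $N_f=4.71F$. The later accounts [2,4,5] follow the same route, with $r_f=0.3\sqrt{\lambda L}$ in Ref. [4]. To our knowledge, these steps have never been derived from the evolution equations.

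In the present paper all three steps are dispensed with. The idea that an unstable state decays through a nonlinear transformation of amplified Gaussian noise goes back to Suzuki [6] and to Kawasaki, Yalabik, and Gunton [7]. It was made rigorous for the Allen--Cahn equation by Hairer, L\^e, and Rosati [8]; see also Ref. [9]. The linear stage of superfluorescence in three dimensions was studied in Ref. [10], and spatial filtering of fourth order is familiar from the laser Swift--Hohenberg equation [11]. The statistics of Gaussian speckle are also well developed [12--14]. What is new here is the proof that such a description holds, through saturation, for the nonlocal, dispersive, two-field equations of the medium in a finite aperture, together with the laws for the filaments that follow from it.

The equations of Ref. [3] for the transition amplitude $u$ and the population difference $s$ are $\partial_tu=-(i\omega_0+\gamma_2)u+sf$ and $\partial_ts=-4\,{\rm Re}(u^*f)-\gamma_1(s-\zeta)$, where $\zeta$ is the pumping parameter. The resonant part of the field $f$ is the convolution of $u$ with $-\frac34i\gamma_0\rho\,e^{ikr}/kr$. Here $\gamma_0$ is the natural width, $\rho$ is the density of atoms, and $k=\omega_0/c$. As in Ref. [3], we keep one longitudinal mode: $u\propto e^{i(kz-\omega_0t)}$, the envelopes do not depend on $z$, and $f$ is averaged over the length. In the paraxial approximation only the layers with $z-z'\equiv L\tau>0$ contribute, and their phase is quadratic in the transverse distance. We measure time in units of $1/\gamma_2$ and the transverse coordinate $x$ in units of $\sqrt{\lambda L/4\pi}$. The cross-section is then the disk $D$ of radius $2\sqrt F$, and
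\begin{equation}\label{model}
\partial_tu=-u+gsK_Du+\varepsilon\xi ,\qquad
\partial_ts=-4g\,{\rm Re}(u^*K_Du)-\gamma(s-\zeta),
\end{equation}
with $g\equiv3\pi\gamma_0\rho L/4\gamma_2k^2$ and $\gamma\equiv\gamma_1/\gamma_2$. Here $K_D\equiv\Pi K\Pi$, where $\Pi$ is the restriction to $D$ and $K$ is the convolution with
\begin{equation}\label{kernel}
K(x)=\frac1{2\pi i}\int_0^1(1-\tau)\,e^{ix^2/4\tau}\,\frac{d\tau}{\tau},\qquad
\hat K(q)=2\int_0^1(1-\tau)e^{-i\tau\theta}d\tau\equiv A-iB,\qquad\theta\equiv q^2 .
\end{equation}

Spontaneous emission is modeled by the additive term $\varepsilon\xi$. The noise $\xi$ is circular Gaussian and white in time. Its spatial spectrum $N(\theta)$ is an arbitrary smooth, rapidly decreasing function with $N(0)=1$. Initially $u=0$ and $s=s_0<\zeta$, which includes the unexcited medium, $s_0<0$. The pumping is above threshold, so that $a\equiv g\zeta>1$, and we put $\sigma\equiv a-1$. Equations \eqref{model} define the model, and no further approximation is made without an estimate. Below, $C$ and $c$ are positive constants independent of $\varepsilon$ and $F$, and $\|\cdot\|$ is the $L^2$ norm or the related operator norm.

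From Eq. \eqref{kernel} one has $A=2(1-\cos\theta)/\theta^2\ge0$ and $B=2(\theta-\sin\theta)/\theta^2\ge0$. Hence
\begin{equation}\label{sym}
\hat K=1-\frac{i\theta}3-\frac{\theta^2}{12}+O(\theta^3),\quad
|\hat K|\le\min\Big(1,\frac C\theta\Big),\quad
1-A\ge c\min(\theta^2,1),\quad 1-A+B\ge c\min(\theta,1).
\end{equation}
The kernel is even, has unit integral, and is logarithmic at the origin. Two integrations by parts in the variable $1/\tau$ give $|K(x)|\le C|x|^{-4}$.

Let us note first that the coupling by itself selects no radius. In the paraxial approximation, the coupling that Ref. [3] assigns to a cylinder of radius $b$ equals $g\int_0^\infty2J_1^2(p)A(p^2/b^2)\,dp/p$. Since $\int_0^\infty2J_1^2(p)\,dp/p=1$, this is less than $g$ for every finite $b$ and tends to $g$ as $b\to\infty$. Thus it has no absolute maximum at a finite radius. The radius is set instead by the finite time available for amplifying the noise.

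To describe the amplification, introduce the unsaturated inversion $\bar s(t)\equiv\zeta+(s_0-\zeta)e^{-\gamma t}$ and write $m\equiv g\int_{t'}^t\bar s\,dt''=a(t-t')-\kappa$. The function $\kappa(t,t')=g(\zeta-s_0)(e^{-\gamma t'}-e^{-\gamma t})/\gamma$ is nonnegative and bounded. On the whole plane, the first of Eqs. \eqref{model} with $s=\bar s$ has the Gaussian solution
\begin{equation}\label{lin}
v(t)=\varepsilon\int_0^te^{\sigma(t-t')-\kappa}\,e^{m(K-1)}\xi(t')\,dt' .
\end{equation}
Let $T$ be the first time at which $\langle|v|^2\rangle=1$, and define
\begin{equation}\label{defs}
\psi(x)\equiv v(x,T),\qquad G\equiv2aT,\qquad\eta(t)\equiv e^{\sigma(t-T)} .
\end{equation}
The spectrum of $\psi$ is
$$
\varepsilon^2e^{2\sigma T}N(\theta)\,e^{-G(1-A)}\int_0^Te^{-2(aA-1)t'-2A\kappa}\,dt' .
$$
Where $aA-1<\sigma/2$, it is at most $\varepsilon^2Te^{\sigma T}N$, which is exponentially negligible. Elsewhere the integral is bounded, and it tends to a positive constant as $\theta\to0$ and $T\to\infty$. By dominated convergence, the normalized spectrum is asymptotically proportional to $\exp(-G\theta^2/12)$, with convergence of all moments in the variable $\theta\sqrt G$. Therefore, as $\varepsilon\to0$,
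\begin{equation}\label{mom}
cG^{1/4}\le\varepsilon e^{\sigma T}\le CG^{1/4},\qquad
G\simeq\frac a\sigma\ln\frac1{\varepsilon^2},\qquad
\overline\theta\simeq\sqrt{\frac{12}{\pi G}},\qquad
\mu\equiv\frac{\overline{\theta^2}}{\overline\theta^{\,2}}\to\frac\pi2 ,
\end{equation}
where the bar over $\theta$ means the spectral average.

Saturation will be described by the local equations $\dot u=(gs-1)u$ and $\dot s=-4g|u|^2-\gamma(s-\zeta)$. These have the form of the one-filament equations of Ref. [3]. At the fixed point $(0,\zeta)$ the two unstable exponents both equal $\sigma$, so the flow on the unstable manifold is analytically linearizable. The solutions on this manifold are $u=U(z)$, $s=\zeta+H(z)$, with a complex parameter $z\propto e^{\sigma t}$ and
\begin{equation}\label{UH}
\sigma U'[z]=(\sigma+gH)U,\qquad\sigma H'[z]+\gamma H=-4g|U|^2 .
\end{equation}
Here $U'[\nu]$ is the real derivative of $U$ in the direction $\nu$. By phase symmetry, $U/z$ and $H$ depend only on $|z|^2$, with $Z\equiv U-z=O(|z|^3)$ and $H=O(|z|^2)$. Both $U$ and $H$ are bounded, because the time derivative of $4|u|^2+s^2$ is at most $\gamma\zeta^2-8|u|^2-\gamma s^2$. Their derivatives grow at most as powers of $|z|$, because reaching $z$ takes a time $\sigma^{-1}\ln|z|+O(1)$ along a bounded orbit.

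The main statement is the following. {\it Fix $g,\zeta,\gamma,s_0,N$, and any $\delta\in(0,1/2)$. Let $\varepsilon\to0$, with $G^{3/2+\delta}\le F\le G^{1/\delta}$. Put $d\equiv G^{3/4+\delta/4}$, and let $D_d$ be the part of $D$ lying farther than $d$ from the edge. Then, with probability tending to one, the solution of Eqs. \eqref{model} satisfies}
\begin{equation}\label{main}
|u-U(\eta\psi)|+|s-\bar s-H(\eta\psi)|\le G^{-1/2}(\ln G)^C
\end{equation}
{\it for all $x\in D_d$ and $0\le t\le T+\ln\ln G$.} The fraction of the cross-section covered by $D_d$ tends to one.

In the proof, $X\lesssim Y$ means that $|X|\le(\ln G)^CY$, uniformly in the stated range, on an event whose probability tends to one. We put $t_1\equiv T-(2/\sigma)\ln G$ and $t_2\equiv T+\ln\ln G$, so that $\eta(t_1)=G^{-2}$ and $\eta(t_2)\lesssim1$. We shall use a standard consequence of the Dudley and Borell inequalities [15]. Let a centered Gaussian field be given on a subset of $\mathbb R^3$ of diameter at most $G^C$, with mean square increments bounded by $G^C$ times a fixed positive power of the distance. If its standard deviation nowhere exceeds a number $b\ge G^{-C}$, then the field is $\lesssim b$.

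We begin with the linear solution in the disk. It is given by Eq. \eqref{lin} with $K_D$ and $\Pi\xi$ in place of $K$ and $\xi$. Write it as $v_D=n+y$, where
$$
n\equiv\varepsilon\int_0^te^{-(t-t')}\xi(t')\,dt',\qquad\partial_ty=-y+g\bar sK_D(y+n).
$$
The fields $n$ and $v$ are smooth in $x$ and H\"older continuous in $t$. The field $y$ is differentiable in $t$, and it is H\"older continuous in $x$ because $\|K(\cdot+x)-K\|\le C|x|^{1/2}$ by Eq. \eqref{sym}. The mean square of $\|v_D\|/\eta$ is bounded by a power of $G$, since $\|K_D\|\le1$. Thus the condition on increments holds for $n/\varepsilon$, $v/\eta$, $y/\eta$, and the derivatives of $\psi$, and only variances have to be estimated. In particular,
\begin{equation}\label{easy}
n\lesssim\varepsilon,\qquad\nabla^j\psi\lesssim G^{-j/4}\quad(j=0,1,2).
\end{equation}
The parameter $m$ is bounded from below, and its negative values affect only the constants in what follows.

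To bound $y$ up to the very edge, take $\phi(m)=e^{m(K_D-1)}\phi_0$, with $\phi_0$ supported in $D$ and $\|\phi_0\|=1$. The semigroup is a contraction, so neither $\|\phi\|$ nor $\|\partial_m\phi\|$ increases. Moreover,
$$
\|\partial_m\phi\|^2\le2\|\phi\|^2-2\,{\rm Re}(\phi,K_D\phi)=-\partial_m\|\phi\|^2 .
$$
Hence $m\|\partial_m\phi\|^2\le1$ and $|(\phi,(1-K)\phi)|\le m^{-1/2}$. By Eq. \eqref{sym}, this implies $\int\min(\theta,1)|\hat\phi|^2d^2q\le Cm^{-1/2}$. The Cauchy inequality, applied as in the Brezis--Gallou\"et estimate [16], gives for $m\ge2$
$$
|K\phi(x)|^2\le Cm^{-1/2}\int_0^\infty\frac{|\hat K|^2\,d\theta}{m^{-1/2}+\min(\theta,1)}\le Cm^{-1/2}\ln m .
$$
For $m\le2$ the left-hand side is bounded. Now substitute
$$
e^{m(K_D-1)}=e^{-m}+\int_0^me^{-(m-m')}K_De^{m'(K_D-1)}dm'
$$
into the expression for $v_D$. The first term produces $n$ and the second produces $y$. The variance of $y$ is therefore at most $C\varepsilon^2e^{2\sigma t}(1+t)^{-1/2}\ln(2+t)$. With Eq. \eqref{mom}, we find everywhere in $D$
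\begin{equation}\label{ybound}
y\lesssim G^{1/4}\eta\quad(t\le t_1),\qquad y\lesssim\eta\quad(t_1\le t\le t_2).
\end{equation}

Next we show that the interior does not feel the edge. For $x\in D_{d/2}$, write the row of $e^{m(K-1)}$ belonging to the point $x$ as $e^{-m}\delta_x+\Gamma_m$, and that of $e^{m(K_D-1)}$ as $e^{-m}\delta_x+\Gamma^D_m$. As the kernel is symmetric, $\Gamma^D-\Pi\Gamma$ evolves with the generator $K_D-1$ and the source $-\Pi K(1-\Pi)\Gamma$, starting from zero. So
\begin{equation}\label{duh}
\|\Gamma_m^D-\Gamma_m\|\le\|(1-\Pi)\Gamma_m\|+\int_0^m\|(1-\Pi)\Gamma_{m'}\|\,dm' .
\end{equation}
The Fourier transform of $\Gamma_m$, centered at $x$, is $e^{m(\hat K-1)}-e^{-m}$. Split off from it the product of $e^{m(\hat K-1)}$ with a smooth cutoff supported in $\theta<1$ and equal to one near zero. In this product, a first derivative of the exponent is $O(m|q|)$, the higher ones are $O(m)$, and the exponential is at most $e^{-cmq^4}$. Hence its derivatives of order $j$ are $O((1+m)^{3j/4})$. The remainder has second derivatives of norm at most $Ce^{-cm}$, since the first and second derivatives of $\hat K$ are $O(q^{-2})$ at infinity. By the Plancherel theorem, for $m\le G$ and every $j$,
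$$
\|(1-\Pi)\Gamma_m\|\le Cd^{-2}e^{-cm}+C_j\,(G^{3/4}/d)^j .
$$
For large $j$, Eq. \eqref{duh} then gives $\|\Gamma_m^D-\Gamma_m\|\le Cd^{-2}$. Thus $v_D-v\lesssim G^{1/4}d^{-2}\eta\le G^{-5/4}\eta$ in $D_{d/2}$.

The shape of $v$ hardly changes between $t_1$ and $t_2$. Indeed, compare $v(t)/\eta(t)$ with $v(T)$ by means of Eq. \eqref{lin}. The times $t'>T/2$ give exponentially small contributions. For $t'\le T/2$, the two values of $\kappa$ differ by an exponentially small amount, while the two values of $m$ exceed $G/8$ and differ by at most $C\ln G$. Since $|1-\hat K|\le C\theta$, the variance of the difference is at most
$$
CG^{1/2}\ln^2G\int_0^\infty N\theta^2e^{-G(1-A)/4}\,d\theta\le CG^{-1}\ln^2G .
$$
As $n$ is exponentially small in $G$, we conclude that
\begin{equation}\label{frozen}
y-\eta\psi\lesssim G^{-1/2}\eta\qquad(x\in D_{d/2},\ t_1\le t\le t_2).
\end{equation}

We now pass to the nonlinear problem and take the trial solution
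$$
\tilde u\equiv n+U(y),\qquad\tilde s\equiv\bar s+H(y).
$$
Put $\nu\equiv\partial_ty-\sigma y=(g\bar sK_D-a)y+g\bar sK_Dn$. By Eqs. \eqref{UH}, the trial solution satisfies Eqs. \eqref{model} with the additional terms
\begin{equation}\label{res}
\begin{split}
{\cal R}_1&=Z'[\nu]+(a-g\bar sK_D)Z+gH\,[(1-K_D)U-K_Dn],\\
{\cal R}_2&=H'[\nu]+4g\,[{\rm Re}(\tilde u^*K_D\tilde u)-|U|^2]
\end{split}
\end{equation}
on the right-hand sides. These residuals are at least quadratic in $y$ and $n$, and $K$ is integrable. By Eqs. \eqref{easy} and \eqref{ybound}, they are $\lesssim G^{1/2}\eta^2\le G^{-1/2}\eta^{3/2}$ for $t\le t_1$, and $\lesssim\eta^2$ for $t\ge t_1$.

For $t\ge t_1$ and $x\in D_{2d/3}$ there is a better bound. Consider the action of $1-K_D$ on $y$, $U(y)$, or $Z(y)$. Distances exceeding $d/6$ give a relative contribution $O(d^{-2})$. At smaller distances, we replace $y$ by $\eta\psi$ according to Eq. \eqref{frozen} and use the Taylor formula. The constant term cancels, since $K$ has unit integral, and the linear term vanishes, since $K$ is even. The remainder is controlled by Eq. \eqref{easy} and by $\int_{|x|<d}|K|x^2d^2x\le C\ln d$. This yields $(1-K_D)y\lesssim G^{-1/2}\eta$, the same bound for $U$, and $(1-K_D)Z\lesssim G^{-1/2}\eta^2$. Both $g\bar s-a$ and $n$ are exponentially small at these times. Collecting all cases, for $t\le t_2$ we have
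\begin{equation}\label{resb}
{\cal R}_{1,2}\lesssim G^{-1/2}\eta^{3/2}\ \ {\rm in}\ D_{2d/3},\qquad{\cal R}_{1,2}\lesssim\eta^{3/2}\ \ {\rm in}\ D .
\end{equation}

It remains to estimate the errors $X\equiv u-\tilde u$ and $Y\equiv s-\tilde s$. They vanish at $t=0$ and obey
$$
\partial_tX=-X+g\tilde sK_DX+gYK_Du-{\cal R}_1,\qquad
\partial_tY=-\gamma Y-4g\,{\rm Re}(X^*K_Du+\tilde u^*K_DX)-{\cal R}_2 .
$$
The decisive point is that the unknown field $K_Du$ cancels in the combination
\begin{equation}\label{energy}
\tfrac12\partial_t(4|X|^2+Y^2)=-4|X|^2-\gamma Y^2+4g\,{\rm Re}\big[(\tilde sX^*-Y\tilde u^*)K_DX\big]-4\,{\rm Re}(X^*{\cal R}_1)-Y{\cal R}_2 .
\end{equation}
Integrated over $D$, this identity bounds $\|X\|$ on any finite time interval, and hence bounds $K_DX$, $X$, and $Y$ pointwise. The local solution in continuous functions therefore exists for all times.

Fix $x_0\in D_d$ and introduce the weight $\chi\equiv(1+|x-x_0|/\ell)^{-7/4}$. By the Young inequality,
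$$
\|\chi K\chi^{-1}-K\|\le\int|K(x)|\left[(1+|x|/\ell)^{7/4}-1\right]d^2x ,
$$
which tends to zero as $\ell\to\infty$. Choose a constant $\ell$ for which this norm, multiplied by $g\max|\bar s|$, is less than $\sigma/4$. Multiply Eq. \eqref{energy} by $\chi^2$, integrate, and use $0\le A\le1$ and $g\bar s\le a$. For ${\cal E}^2\equiv\int_D\chi^2(4|X|^2+Y^2)\,d^2x$ this gives
$$
\frac{d{\cal E}}{dt}\le\Big(\frac{5\sigma}4+CM\Big){\cal E}+C\|\chi{\cal R}_1\|+C\|\chi{\cal R}_2\|,\qquad M(t)\equiv\sup_D\big(|\tilde u|+|H(y)|\big).
$$
One has $M\le C\min(1,\sup|y|)+\sup|n|$. By Eqs. \eqref{easy} and \eqref{ybound}, $\int_0^{t_2}M\,dt\le C\ln\ln G$, so this term costs only a power of $\ln G$. The norm of $\chi$ outside $D_{2d/3}$ is $O(d^{-3/4})$, which is smaller than $G^{-1/2}$. Thus Eq. \eqref{resb} gives $\|\chi{\cal R}_{1,2}\|\lesssim G^{-1/2}\eta^{3/2}$. The source grows at the rate $3\sigma/2$, which exceeds $5\sigma/4$, and the Gronwall lemma yields ${\cal E}\lesssim G^{-1/2}\eta^{3/2}$.

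Since $K(x_0-\cdot)/\chi$ is square integrable, the same bound holds for $K_DX(x_0)$. Integrating Eq. \eqref{energy} at the point $x_0$, where $\tilde u$ and $\tilde s$ are bounded, we obtain it for $X(x_0)$ and $Y(x_0)$ as well. The event on which these estimates hold does not depend on $x_0$. Finally, for $t\ge t_1$ we replace $y$ by $\eta\psi$ using Eq. \eqref{frozen}, while for $t\le t_1$ both of these fields are $\lesssim G^{-7/4}$. This proves Eq. \eqref{main}.

The meaning of the solution is simple. All points of the cross-section emit the same pulse, governed by the same coupling $g$. The point $x$ does so with the phase $\arg\psi(x)$ and with the delay $T-\sigma^{-1}\ln|\psi(x)|$. Emission therefore ignites at the local maxima of $|\psi|$, at random places and random times. These maxima are the filaments. As Eq. \eqref{main} is uniform, on the rising front of the pulse the true intensity has a maximum near each of them whose contrast exceeds the error. Ripples of the size of the error are not counted. In accordance with the intensity profile $\exp(-x^2/2r^2)$ used in Refs. [2,4], we define the radius $r$ of a filament at ignition by $r^{-2}\equiv-\frac12\nabla^2\ln|\psi|^2$ on its axis.

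The distribution of radii now follows from the Rice formula [17], applied to speckle in the manner of Refs. [12,13]. According to it, the mean density of maxima of $\ln|\psi|$ equals the probability density of the gradient at zero, times the conditional mean of the Hessian determinant over negative definite Hessians. Let us measure lengths in units of $\overline\theta^{\,-1/2}$, which in dimensional form is
\begin{equation}\label{r0}
r_0\simeq\Big(\frac G{192\pi}\Big)^{1/4}\sqrt{\lambda L}.
\end{equation}
In these units the cross-section has the area $4\pi N_0$, where
\begin{equation}\label{N0}
N_0\equiv F\,\overline\theta\simeq F\sqrt{\frac{12}{\pi G}} .
\end{equation}
Incidentally, $N_0$ is the mean number of phase vortices of $\psi$, whose density is $1/4\pi$ [14].

The intensity $I\equiv|\psi|^2$ has the density $e^{-I}$. At fixed $I$, the vectors $\nabla\ln|\psi|$ and $\nabla\arg\psi$ are independent and normal, with the variance $1/4I$ per component. Hence the first has the density $2I/\pi$ at zero, and $p\equiv|\nabla\arg\psi|^2$ has the density $2Ie^{-2Ip}$. At a critical point,
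$$
{\cal H}\equiv-\nabla\nabla\ln|\psi|=-{\rm Re}\,\frac{\nabla\nabla\psi}\psi-\nabla\arg\psi\otimes\nabla\arg\psi .
$$
Denote $h\equiv{\rm Tr}\,{\cal H}=r_0^2/r^2$ and $\vec b\equiv({\cal H}_{11}-{\cal H}_{22},2{\cal H}_{12})$. The second derivatives of $\psi$ are independent of the first ones. Their regression on $\psi$ shows that, at fixed $I$ and $\nabla\arg\psi$, the quantities $h$ and $\vec b$ are independent and normal. The mean of $h$ is $1-p$, and its variance is $(\mu-1)/2I$. The mean of $\vec b$ is $-p\vec e$, with a unit vector $\vec e$ whose direction is immaterial, and its variance is $\mu/4I$ per component. A maximum corresponds to $h>|\vec b|$, and $\det{\cal H}=(h^2-b^2)/4$.

The product of all these densities is proportional to $I^{7/2}$ times an exponential in $I$. After integrating over $I$, the mean number of filaments with $r_0^2/r^2$ in the interval $dh$ becomes $N_0P(h)\,dh$, where
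\begin{equation}\label{P}
P(h)=\frac{105}{2\pi\mu\sqrt{\mu-1}}\int_0^\infty dp\int_{|\vec b|<h}
\frac{(h^2-b^2)\;d^2b}{\left[1+2p+\dfrac{(h-1+p)^2}{\mu-1}+\dfrac{2|\vec b+p\vec e\,|^2}\mu\right]^{9/2}} .
\end{equation}
The bracket is bounded from below by $c(1+h+p)^2$, so that one may pass to the limit $\mu=\pi/2$ under the integral. The function $P$ then contains no parameter of the medium or of the noise. It is of order $h^4$ at small $h$ and of order $h^{-4}$ at large $h$. The probability density of radii is proportional to $r^{-3}P(r_0^2/r^2)$. It therefore behaves as $r^5$ for thin filaments and as $r^{-11}$ for thick ones.

Let $h_*$ maximize $h^{3/2}P(h)$, and put $C_*\equiv\int_0^\infty P(h)\,dh$. The most probable radius and the mean number of filaments are
\begin{equation}\label{final}
r_f\simeq h_*^{-1/2}\Big(\frac G{192\pi}\Big)^{1/4}\sqrt{\lambda L},\qquad
N_f\simeq C_*\sqrt{\frac{12}{\pi G}}\;F .
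\end{equation}
Both constants are defined exactly by Eq. \eqref{P}. For orientation, a coarse hand quadrature gives $P\approx0.15,\ 0.5,\ 0.95,\ 1.0,\ 0.7,\ 0.45,\ 0.14$ at $h=0.6,\ 0.8,\ 1,\ 1.2,\ 1.4,\ 1.6,\ 2$. From here $h_*^{-1/2}\approx0.9$ and $C_*\approx0.9$, so that, roughly,
$$
r_f\approx0.18\,G^{1/4}\sqrt{\lambda L},\qquad N_f\approx1.7\,F/\sqrt G .
$$
The dependences on $\sqrt{\lambda L}$ and on $F$ found in Ref. [3] are thus confirmed. Their coefficients, however, are not constants: as the noise weakens, $r_f/\sqrt{\lambda L}$ grows without bound.

The data for dye and CO$_2$ lasers collected in Ref. [2] correspond to $r_f/\sqrt{\lambda L}\approx0.3$. For $G$ between $10$ and $40$, Eq. \eqref{final} gives values between $0.3$ and $0.45$. The fourth root changes so slowly that it could easily pass for a constant. This comparison concerns only the order of magnitude, since we do not know $G$ for those experiments and the constant in Eq. \eqref{main} has not been evaluated. A sharper test is to vary the pumping at fixed geometry and noise level. By Eq. \eqref{mom}, the radius should scale as $[g\zeta/(g\zeta-1)]^{1/4}$, with the product $N_fr_f^2$ staying unchanged.

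In conclusion, the formation of photon filaments has been derived from the nonlinear evolution equations, with a uniform error bound and without a principle of pattern selection. The distribution of radii is given by Eq. \eqref{P}, and the most probable radius and the number of filaments by Eq. \eqref{final}. The proof applies to the paraxial model with one longitudinal mode and weak additive noise. It covers ignition and the subsequent nonlinear pulsations up to the time $T+\ln\ln G$. The state reached at much later times remains an open problem.

\end{document}
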